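\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,tabularx,cite}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ha}{H^1_{\mathrm{at}}}
\newcommand{\M}{\mathcal M}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1. #2.}\quad}
\DeclareMathOperator{\supp}{supp}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\begin{document}
\title[An explicit counterexample to Wright's Problems 14 and 15]{An explicit counterexample to Wright's Problems 14 and 15 on lacunary maximal functions}
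\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cen, Hong and Wu that answers Wright's Problems 14 and 15 in the negative. The theorem provides, in each dimension, a singular probability measure with Fourier decay of every order below $1/2$ whose maximal operator over any finite set $S$ of dyadic scales has $L^1\to L^{1,\infty}$ and $H^1\to L^{1,\infty}$ norms exactly $\#S$. Our measure is given by a formula. Take a uniformly distributed number in $[0,1]$, set its binary digits in positions $n!+1,\dots,n!+n$ to zero for every $n$, apply the map $x\mapsto 1+(x+x^2)/8$, and use independent copies as coordinates. The decay follows from one integration by parts and one Fourier series. Both constants are then obtained by testing on a Haar function.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivations}
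Given a compactly supported probability measure $\mu$ on $\R^d$ and $k\in\Z$, write $\mu_k$ for the image of $\mu$ under $y\mapsto2^ky$. We study the lacunary maximal operator and its restrictions to finite nonempty sets $S\subseteq\Z$:
\[
 \M_\mu f:=\sup_{k\in\Z}|f*\mu_k|,\qquad
 \M_{\mu,S}f:=\max_{k\in S}|f*\mu_k|.
\]
By work of Duoandikoetxea and Rubio de Francia \cite{DR}, the condition
\begin{equation}\label{eq:hyp}
 |\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-\varepsilon}\quad\text{for some }\varepsilon>0
\end{equation}
makes $\M_\mu$ bounded on $L^p$ for every $p>1$. The endpoint was discussed by Seeger and Wright \cite{SW}, and Wright contributed the next two questions to the collection \cite[Section~10]{GOPSS}.

\begin{problem}[Wright's Problem 14]\label{prob:14}
Does \eqref{eq:hyp} force $\M_\mu$ to be bounded from $L^1(\R^d)$ to $L^{1,\infty}(\R^d)$?
\end{problem}

\begin{problem}[Wright's Problem 15]\label{prob:15}
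Does \eqref{eq:hyp} force $\M_\mu$ to be bounded from $H^1(\R^d)$ to $L^{1,\infty}(\R^d)$?
\end{problem}

The Hardy bound is true for spheres \cite{Christ}, and for measures satisfying matched covering and smoothing conditions \cite{SW}. In general both answers are negative. Cen, Hong and Wu \cite{CHW} proved this with a singular measure that has decay of every order below $1/2$ and the largest possible weak constants on every finite set of scales. Their example is a Cantor--Moran measure whose digit sets are sampled from a renewal process. Its decay rests on an analysis of the step distribution, martingale concentration over a grid of frequencies, and estimates for adjacent factors of an infinite product in the manner of Lai, Shi and Xie \cite{LSX}.

Two other constructions are known to us. Zhou \cite{Zhou} disproved both bounds with an absolutely continuous measure of decay $1/8$, built from random samples, and derived singular examples for $d\ge3$. That result does not include the exact constants. Fu, Wang and Zhu \cite{FWZ} obtained the exact constants for spectral Salem measures of any dimension $s\in(0,d]$. Their digit sets are specified deterministically, but are shown to exist by exponential moment bounds over a frequency grid. All three papers therefore have to find finite sets that are well spaced and also have nearly the Fourier transform of a uniform distribution.

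We avoid that selection problem. We begin with a Cantor measure that is obviously well spaced and has no Fourier decay at all, and we bend it by a quadratic map. The spacing survives because the map is bi-Lipschitz, and the curvature creates the decay.

Creating decay in this way is an old idea. Singular measures with decay close to $|\xi|^{-1/2}$ go back to Wiener and Wintner \cite{WW} and Schaeffer \cite{Schaeffer}. The combination of a lacunary product, a quadratic change of variable and van der Corput's lemma belongs to that classical theory; see \cite[Chapter~XII]{Zygmund}. Kaufman \cite{Kaufman84} proved power decay for nonlinear images of Bernoulli convolutions, and quantitative results for self-similar measures appear in \cite{MS,BY}. Estimating a product of rapidly oscillating periodic densities one factor at a time is also familiar from \cite{Kaufman81}. The mechanism behind the lower bound, a two-valued atom tested against separated pieces of equal mass, is that of \cite{CHW}. What we add is the observation that these ideas fit together in one explicit measure, and the short proof that results.

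\begin{table}[htbp]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}lYY@{}}\toprule
Work & Conclusion & Source of the decay\\\midrule
Zhou \cite{Zhou} & Decay $1/8$; both bounds fail & Random sampling and concentration\\
Cen--Hong--Wu \cite{CHW} & Decay below $1/2$; constants $\#S$ & Renewal digits, concentration and mask estimates\\
Fu--Wang--Zhu \cite{FWZ} & Spectral Salem measures; constants $\#S$ & Residue digits, concentration and mask estimates\\
This paper & The theorem of \cite{CHW}, for an explicit measure & Integration by parts for a quadratic phase\\\bottomrule
\end{tabularx}
\caption{Counterexamples to Problems \ref{prob:14} and \ref{prob:15}.}
\end{table}

\subsection{Main results}
The two finite-scale constants are
\[
 \mathfrak C_S(\mu):=\sup_{0\ne f\in L^1}\frac{\norm{\M_{\mu,S}f}_{1,\infty}}{\norm f_1},
 \qquad
 \mathfrak H_S(\mu):=\sup_{0\ne f\in\Ha}\frac{\norm{\M_{\mu,S}f}_{1,\infty}}{\norm f_{\Ha}},
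\]
with the norms fixed in Subsection~\ref{sub:notation}. Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed on $\{0,1\}$, and put
\begin{equation}\label{eq:def}
 Z:=\bigcup_{n\ge1}\{n!+1,\dots,n!+n\},\quad
 X:=\sum_{j\ge1,\ j\notin Z}\omega_j2^{-j},\quad
 T(x):=1+\frac{x+x^2}8.
\end{equation}
Let $\sigma$ be the law of $T(X)$. The following is \cite[Theorem~1.1]{CHW}, now with a named measure.

\begin{theorem}[An explicit counterexample]\label{thm:main}
Let $d\ge1$ and $\mu_d:=\sigma^{\otimes d}$. The support of the probability measure $\mu_d$ is a compact Lebesgue-null subset of $[1,5/4]^d$. Moreover,
\begin{equation}\label{eq:decay}
 |\widehat{\mu_d}(\xi)|\le C_{d,\varepsilon}(1+|\xi|)^{-\varepsilon}
 \qquad(\xi\in\R^d,\ 0<\varepsilon<\tfrac12),
\end{equation}
and every finite nonempty $S\subseteq\Z$ satisfies
\begin{equation}\label{eq:exact}
 \mathfrak C_S(\mu_d)=\mathfrak H_S(\mu_d)=\#S.
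\end{equation}
Hence $\M_{\mu_d}$ is bounded into $L^{1,\infty}(\R^d)$ neither from $L^1(\R^d)$ nor from $H^1(\R^d)$. For $d=1$, the Hausdorff and Fourier dimensions of the support are both one.
\end{theorem}

\begin{remark}[The roles of $Z$ and $T$]
The zeros in the $n$th block put $2^{n!}X$ within $2^{-n}$ of an integer. This gives the spacing, and it also shows that the Fourier transform of the law of $X$ tends to $1$ along the sequence $2^{n!}$. The decay is thus due to $T$. The variables $\omega_j$ serve only to describe one fixed measure; nothing is selected at random.
\end{remark}

\begin{remark}[Scope]
We recover the whole theorem of \cite{CHW}. We make no claim to the further properties obtained in \cite{FWZ}, namely spectrality and the Salem property in every prescribed dimension.
\end{remark}

\subsection{Organization}
Section~\ref{sec:proof} establishes the properties of $\sigma$ and then computes both weak constants at once. It uses one oscillatory integral estimate, which is proved in Section~\ref{sec:fourier}. The only outside result needed is the inequality between Fourier and Hausdorff dimension, and it enters only in the last assertion of the theorem.

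\subsection{Notation}\label{sub:notation}
We write $e(t):=e^{2\pi it}$ and $\widehat\mu(\xi):=\int e(-x\cdot\xi)\dd\mu(x)$. The symbols $|G|$, $|x|_\infty$ and $\E$ stand for Lebesgue measure, the maximum norm on $\R^d$ and expectation. Implicit constants depend only on the subscripts shown, and $\norm F_{1,\infty}:=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|$.

As in \cite{CHW}, an atom is a mean-zero function $a$ supported in an axis-parallel cube $Q$ with $\norm a_\infty\le|Q|^{-1}$. The norm $\norm f_{\Ha}$ is the infimum of $\sum|c_j|$ over all expansions $f=\sum c_ja_j$ into atoms, and $\Ha=H^1$ with equivalent norms \cite[Chapter~III]{Stein}. The definition gives
\begin{equation}\label{eq:atomic}
 \norm f_1\le\norm f_{\Ha},\qquad \norm a_{\Ha}\le1\quad\text{for every atom }a.
\end{equation}

The Fourier dimension $\dim_FK$ of a compact set $K\subseteq\R$ is the supremum of those $s\in[0,1]$ for which $K$ carries a probability measure with Fourier transform $O(|\xi|^{-s/2})$. One always has $\dim_FK\le\dim_HK$ \cite[Section~3.6]{Mattila}.

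\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Properties of the fixed measure}
The map $T$ sends $[0,1]$ onto $[1,5/4]$, and on that interval
\begin{equation}\label{eq:T}
 \tfrac18\le T'\le\tfrac38,\qquad T''=\tfrac14.
\end{equation}
We need the following case of van der Corput's lemma, whose proof is given in Section~\ref{sec:fourier}.

\begin{lemma}[A quadratic phase]\label{lem:vdc}
For every interval $I\subseteq[0,1]$ and all real $u,\xi$ with $|\xi|\ge1$,
\[
 \Bigl|\int_I e\bigl(ux-\xi T(x)\bigr)\dd x\Bigr|\le6\max\{|u|,|\xi|\}^{-1/2}.
\]
\end{lemma}

\begin{lemma}[Spacing and decay]\label{lem:sigma}
The measure $\sigma$ has the following properties.
\begin{enumerate}
\item[(i)] Let $n\ge1$ and $\rho_n:=2^{-n!}/8$. There is a random variable $W_n$, uniformly distributed on a finite set $P_n\subseteq[1,5/4]$ whose points are at least $\rho_n$ apart, such that $|T(X)-W_n|\le2^{3-n}\rho_n$.
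\item[(ii)] Its support is a Lebesgue-null subset of $[1,5/4]$.
\item[(iii)] For $0<\varepsilon<1/2$ and $\xi\in\R$, we have $|\widehat\sigma(\xi)|\lesssim_\varepsilon(1+|\xi|)^{-\varepsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\step{1}{Spacing and singularity}
The blocks making up $Z$ are disjoint, because $n!+n\le(n+1)!$. For $n\ge1$ put $N_n:=2^{n!}$, $r_n:=2^{-n}N_n^{-1}$ and
\[
 Y_n:=\sum_{j\le n!,\ j\notin Z}\omega_j2^{-j},\qquad
 X_n:=Y_n+\sum_{j>n!+n}\omega_j2^{-j}.
\]
Thus $X_n$ is defined like $X$, except that only the first $n$ blocks of digits are set to zero. Clearly
\begin{equation}\label{eq:sandwich}
 Y_n\le X\le X_n\le Y_n+r_n\le1,
\end{equation}
and $Y_n$ is uniformly distributed on a subset $A_n$ of $N_n^{-1}\{0,\dots,N_n-1\}$.

Take $W_n:=T(Y_n)$ and $P_n:=T(A_n)$. By \eqref{eq:T} and \eqref{eq:sandwich}, the points of $P_n$ are at least $(8N_n)^{-1}=\rho_n$ apart, and $0\le T(X)-W_n\le r_n=2^{3-n}\rho_n$. This is (i). It also shows that $\supp\sigma$ is covered by at most $N_n$ closed intervals of length $r_n$. Hence $|\supp\sigma|\le2^{-n}$ for every $n$, which gives (ii).

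\step{2}{Two formulas for the density of $X_n$}
The variable $X_n-Y_n$ is uniform on $[0,r_n]$ and independent of $Y_n$. So $X_n$ has the density
\[
 f_n=\frac1{\#A_n}\sum_{y\in A_n}r_n^{-1}\ind{[y,y+r_n)}.
\]
Fix $|\xi|\ge1$. Applying Lemma~\ref{lem:vdc} on each of these intervals, we find that
\begin{equation}\label{eq:Phi}
 \Phi_n(u):=\int_0^1f_n(x)\,e\bigl(ux-\xi T(x)\bigr)\dd x
 \quad\text{satisfies}\quad
 |\Phi_n(u)|\le\frac{6r_n^{-1}}{\max\{|u|,|\xi|\}^{1/2}}.
\end{equation}
Also $\Phi_n(0)=\E\,e(-\xi T(X_n))\to\widehat\sigma(\xi)$, by \eqref{eq:sandwich}.

On the other hand, the law of $X_n$ is Lebesgue measure on $[0,1)$ conditioned on the vanishing of the first $n$ blocks of binary digits. The $m$th block of $x$ vanishes exactly when the fractional part of $N_mx$ is less than $2^{-m}$. These events are independent and have probabilities $2^{-m}$. Therefore, almost everywhere,
\begin{equation}\label{eq:product}
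 f_{n+1}(x)=f_n(x)\,F_{n+1}(N_{n+1}x),
\end{equation}
where $F_m$ is the $1$-periodic function equal to $2^m\ind{[0,2^{-m})}$ on $[0,1)$. The Fourier coefficients $c_{m,\ell}$ of $F_m$ satisfy $c_{m,0}=1$ and $|c_{m,\ell}|\le2^m/|\ell|$ for $\ell\ne0$.

\step{3}{Fourier decay}
Insert the Fourier series of $F_{n+1}$ in \eqref{eq:product}. We may integrate term by term, since the series converges in $L^2$, $N_{n+1}$ is an integer and $f_n$ is bounded. This gives
\[
 \Phi_{n+1}(0)-\Phi_n(0)=\sum_{\ell\ne0}c_{n+1,\ell}\,\Phi_n(\ell N_{n+1}).
\]
Fix $0<\varepsilon<1/2$ and let $\theta:=\frac12-\varepsilon$, so that $\max\{|u|,|\xi|\}^{1/2}\ge|u|^{\theta}|\xi|^{\varepsilon}$. By \eqref{eq:Phi},
\[
 |\Phi_{n+1}(0)-\Phi_n(0)|
 \le6\cdot2^{n+1}r_n^{-1}N_{n+1}^{-\theta}|\xi|^{-\varepsilon}\sum_{\ell\ne0}|\ell|^{-1-\theta}
 \lesssim_\varepsilon N_n^{\,3-\theta(n+1)}|\xi|^{-\varepsilon},
\]
where we used $r_n^{-1}=2^nN_n$, $2^n\le N_n$ and $N_{n+1}=N_n^{n+1}$. Once $\theta(n+1)\ge4$, the power of $N_n$ on the right is at most $2^{-n}$, so these bounds are summable in $n$. As $|\Phi_1(0)|\le24|\xi|^{-1/2}$ by \eqref{eq:Phi}, we conclude that $|\widehat\sigma(\xi)|\lesssim_\varepsilon|\xi|^{-\varepsilon}$ for $|\xi|\ge1$. The bound $|\widehat\sigma|\le1$ covers $|\xi|<1$, and (iii) follows.
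\end{proof}

\subsection{The two weak endpoints and conclusion}
For a uniform measure on separated points, a small atom gives the ratio $\#S$ exactly. Lemma~\ref{lem:sigma}(i) lets us pass from such measures to $\mu_d$.

\begin{lemma}[Exact finite-scale constants]\label{lem:constants}
The identity \eqref{eq:exact} holds for all $d\ge1$ and all finite nonempty $S\subseteq\Z$.
\end{lemma}

\begin{proof}
Write $\mu:=\mu_d$ and $J:=\#S$. Since $\norm{\M_{\mu,S}f}_1\le J\norm f_1$, Chebyshev's inequality and \eqref{eq:atomic} give $\mathfrak H_S(\mu)\le\mathfrak C_S(\mu)\le J$. It remains to prove $\mathfrak H_S(\mu)\ge J$.

\step{1}{A discrete measure}
Fix $n$. Taking $d$ independent copies of the pair $(T(X),W_n)$ as coordinates, we obtain random vectors $V$ and $V_n$ with $|V-V_n|_\infty\le2^{3-n}\rho_n$. The law of $V$ is $\mu$, and the law $\tau$ of $V_n$ is uniform on $P:=(P_n)^d$.

Let $k_0:=\min S$, $k_1:=\max S$ and $\delta:=2^{k_0}\rho_n$. Let $b$ be the Haar function on $[0,1)^d$ that equals $1$ for $x_1<1/2$ and $-1$ for $x_1\ge1/2$, extended by zero. Then $a(x):=\delta^{-d}b(x/\delta)$ is an atom.

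The points $2^kp$, for $(k,p)\in S\times P$, are at least $\delta$ apart in the maximum norm. Indeed, two points with the same $k$ are at least $2^k\rho_n\ge\delta$ apart. At scales $k<k'$, the first coordinates differ by at least $2^{k+1}-\frac54\,2^k=\frac34\,2^k\ge\delta$. The cubes $2^kp+[0,\delta)^d$ are therefore pairwise disjoint. Call their union $G$. Since $a*\tau_k=(\#P)^{-1}\sum_{p\in P}a(\cdot-2^kp)$, we obtain
\begin{equation}\label{eq:model}
 \M_{\tau,S}\,a=\lambda\ind G,\qquad\text{where }\lambda:=(\delta^d\,\#P)^{-1}\text{ and }\lambda|G|=J.
\end{equation}

\step{2}{Return to the fixed measure}
We have $a*\mu_k(x)=\E\,a(x-2^kV)$ and $a*\tau_k(x)=\E\,a(x-2^kV_n)$. Fubini's theorem and rescaling by $\delta$ give
\begin{align*}
 \norm{\M_{\mu,S}\,a-\lambda\ind G}_1
 &\le\sum_{k\in S}\E\,\norm{a(\cdot-2^kV)-a(\cdot-2^kV_n)}_1\\
 &\le J\sup_{|y|_\infty\le2^{k_1-k_0+3-n}}\norm{b(\cdot-y)-b}_1=:\gamma_n.
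\end{align*}
Translation is continuous in $L^1$, so $\gamma_n\to0$. Let $0<t<1$. By Chebyshev's inequality, the part of $G$ where $\M_{\mu,S}\,a\le t\lambda$ has measure at most $\gamma_n/((1-t)\lambda)$. Using \eqref{eq:atomic} and \eqref{eq:model}, we get
\[
 \mathfrak H_S(\mu)\ge t\lambda\,\bigl|\{\M_{\mu,S}\,a>t\lambda\}\bigr|\ge t\Bigl(J-\frac{\gamma_n}{1-t}\Bigr).
\]
Now let $n\to\infty$ and then $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The support of $\mu_d$ is $(\supp\sigma)^d$, which is a compact null subset of $[1,5/4]^d$ by Lemma~\ref{lem:sigma}(ii). Given $\xi\in\R^d$, pick $i$ with $|\xi_i|=|\xi|_\infty\ge|\xi|/\sqrt d$. Then $|\widehat{\mu_d}(\xi)|\le|\widehat\sigma(\xi_i)|$, so \eqref{eq:decay} follows from Lemma~\ref{lem:sigma}(iii). Lemma~\ref{lem:constants} gives \eqref{eq:exact}. Because $\M_{\mu_d}\ge\M_{\mu_d,S}$ for every $S$, both weak norms of $\M_{\mu_d}$ are infinite. Finally, Lemma~\ref{lem:sigma}(iii) yields $1\le\dim_F(\supp\sigma)\le\dim_H(\supp\sigma)\le1$.
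\end{proof}

\section{Proof of the Fourier lemma}\label{sec:fourier}
The argument is the usual one for van der Corput's lemma; compare \cite[Chapter~VIII, \S1]{Stein}.

\begin{proof}[Proof of Lemma~\ref{lem:vdc}]
Put $\phi(x):=ux-\xi T(x)$ and $\Lambda:=\max\{|u|,|\xi|\}\ge1$. Since $\phi'$ is affine, the set
\[
 B:=\{x\in I:|\phi'(x)|<\tfrac12\Lambda^{1/2}\}
\]
is an interval, possibly empty. If $|u|\le|\xi|$, then $|\phi''|=\Lambda/4$, so $|B|\le4\Lambda^{-1/2}$. If $|u|>|\xi|$, then \eqref{eq:T} gives $|\phi'|\ge\frac58\Lambda\ge\frac12\Lambda^{1/2}$, so $B$ is empty. In either case $B$ contributes at most $4\Lambda^{-1/2}$ to the integral.

The rest of $I$ consists of at most two intervals. On such an interval, with endpoints $\alpha\le\beta$, the function $1/\phi'$ is monotone, has constant sign, and has modulus at most $2\Lambda^{-1/2}$. Integrating by parts,
\[
 \Bigl|\int_\alpha^\beta e(\phi)\dd x\Bigr|
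 \le\frac1{2\pi}\Bigl(\frac1{|\phi'(\alpha)|}+\frac1{|\phi'(\beta)|}+\int_\alpha^\beta\Bigl|\Bigl(\frac1{\phi'}\Bigr)'\Bigr|\dd x\Bigr)
 \le\frac3\pi\Lambda^{-1/2}.
\]
The three contributions add up to at most $6\Lambda^{-1/2}$.
\end{proof}

\end{document}
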